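# Guo's perturbation theorem for all nonnegative matrices: complex eigenvalues, optimal rank and the exact cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a nonnegative matrix with eigenvalues $\lambda_1=\rho(A),\lambda_2,\dots,\lambda_n$, and let $d_1\ge|d_2|+\dots+|d_n|$. Šmigoc recently proved that if $A$ is symmetric and $d$ is real, then some symmetric $B\ge A$ has eigenvalues $\lambda_i+d_i$. We extend this theorem to all nonnegative matrices, allowing conjugate pairs of eigenvalues to move in any direction. In particular, the best constant in a question of Guo and Guo is $2$. In the symmetric case we show that $B-A$ can be chosen of rank at most $k+2$ when $k$ non-Perron eigenvalues move, and that this bound is optimal. We also characterize, in each dimension, the perturbations $d$ that are possible for every irreducible $A$, and those that are possible for every symmetric $A$.

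## 1. Introduction

Matrices are real unless stated otherwise, $n\ge2$, and inequalities between matrices or vectors are entrywise. We write $e_i$ for the standard basis vectors, $\mathbf 1$ for the all-ones vector, $J=\mathbf 1\mathbf 1^\top$, and $\rho(A)$ for the spectral radius. A matrix *has spectrum* $\lambda\in\mathbb C^n$ if its eigenvalues, with multiplicities, are the entries of $\lambda$. A list is *realizable* if it is the spectrum of a nonnegative matrix.

### 1.1 Known results

Let $\lambda$ be realizable with Perron root $\lambda_1$, and let $t\ge0$. Guo [4] proved that if $\lambda_2$ is real, then $(\lambda_1+t,\lambda_2\pm t,\lambda_3,\dots,\lambda_n)$ is realizable. He asked whether this holds for symmetric matrices, and whether there is an analogue for non-real eigenvalues (see [2, §1]).

Šmigoc [11, Theorem 1] answered the first question. If $A\ge0$ is symmetric with spectrum $\lambda$, where $\lambda_1=\rho(A)$, and $d\in\mathbb R^n$ satisfies
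$$
d_1\ \ge\ \sum_{i=2}^n|d_i|, \tag{1}
$$
then there is a symmetric $B\ge A$ with spectrum $\lambda+d$. Her proof gives no bound on the rank of $B-A$.

For the second question, suppose that $\lambda_3=\bar\lambda_2$ is not real.

- Laffey [7] and Guo and Guo [3] proved that $(\lambda_1+2t,\lambda_2-t,\bar\lambda_2-t,\lambda_4,\dots,\lambda_n)$ is realizable.
- Guo and Guo [3] proved that
$$
(\lambda_1+\gamma t,\ \lambda_2+t,\ \bar\lambda_2+t,\ \lambda_4,\dots,\lambda_n) \tag{2}
$$
is realizable for $\gamma=4$. They asked whether $4$ can be replaced by $1$ or $2$.
- Li, Poon and Wang [9] obtained $\gamma=1,\ 2,\ \sqrt5$ for $n=3,4,5$, and $\gamma=9/4$ for $n\ge6$. To my knowledge these are the best previous general bounds.

All three results keep the imaginary parts fixed. The constant $2$ is also known for circulant matrices [10] and in certain centrosymmetric cases [2].

### 1.2 New results

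Conjugate eigenvalues will receive conjugate perturbations. To express this, let $\tau$ be an involution of $\{1,\dots,n\}$ with $\tau(1)=1$ (possibly the identity), and consider the real vector space
$$
V_\tau=\{z\in\mathbb C^n:\ z_{\tau(i)}=\bar z_i\text{ for all }i\}.
$$

**Theorem 1.** *Let $A$ be any nonnegative matrix, with spectrum $\lambda\in V_\tau$ and $\lambda_1=\rho(A)$. Let $d\in V_\tau$ satisfy (1), with $d_i$ real whenever $\lambda_i$ is real. Then there is a matrix $B\ge A$ with spectrum $\lambda+d$.*

*Moreover, let $k$ be the number of indices $i\ge2$ with $d_i\ne0$.*

*(a) If $A$ is symmetric, then $B$ can be chosen symmetric with $\operatorname{rank}(B-A)\le k+2$.*

*(b) If $A$ has a positive right or left eigenvector, in particular if $A$ is irreducible, then $B$ can be chosen with $\operatorname{rank}(B-A)\le k+2$.*

Šmigoc's theorem is part (a) without the rank bound, and our proof does not use it. By part (a), Guo's original move can be performed on a symmetric matrix of any order by adding a symmetric nonnegative matrix of rank at most three. The nonsymmetric statement answers Guo's second question and the question of Guo and Guo.

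**Corollary 2.** *Let $(\lambda_1,\lambda_2,\bar\lambda_2,\lambda_4,\dots,\lambda_n)$ be realizable, with Perron root $\lambda_1$ and $\lambda_2\notin\mathbb R$. Then for every $z\in\mathbb C$ the list*
$$
(\lambda_1+2|z|,\ \lambda_2+z,\ \bar\lambda_2+\bar z,\ \lambda_4,\dots,\lambda_n)
$$
*is realizable. For every $n\ge4$, the least constant $\gamma$ for which (2) is always realizable is $2$.*

Next we identify all perturbations that are universally possible in a fixed dimension. The form $\langle z,w\rangle=\sum_i z_iw_i$, without conjugation, is real and nondegenerate on $V_\tau$. Let $\mathcal R_\tau$ be the set of realizable $\nu\in V_\tau$ with Perron root $\nu_1$, and let
$$
\mathcal C_\tau=\{d\in V_\tau:\ \langle d,\nu\rangle\ge0\text{ for all }\nu\in\mathcal R_\tau\}
$$
be its dual cone. This cone contains $\mathbf 1$. It also contains every $d\in V_\tau$ satisfying (1), since
$$
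\langle d,\nu\rangle\ge\Bigl(d_1-\sum_{i\ge2}|d_i|\Bigr)\nu_1\qquad(\nu\in\mathcal R_\tau). \tag{3}
$$

**Theorem 3.**

*(a) A vector $d\in V_\tau$ lies in $\mathcal C_\tau$ if and only if, for every $\lambda\in\mathcal R_\tau$ and every irreducible $A\ge0$ with spectrum $\lambda$, some $B\ge A$ has spectrum $\lambda+d$.*

*(b) $\mathcal R_\tau+\mathcal C_\tau\subseteq\mathcal R_\tau$.*

*(c) $\mathcal C_{\mathrm{id}}=\{d'+c\mathbf 1:\ d'\in\mathbb R^n\text{ satisfies (1)},\ c\ge0\}$. A real vector $d$ lies in this cone if and only if, for every symmetric $A\ge0$ and every listing $\lambda$ of its spectrum with $\lambda_1=\rho(A)$, some symmetric $B\ge A$ has spectrum $\lambda+d$.*

Theorem 3 also allows a double real eigenvalue to split into a conjugate pair. We compute $\mathcal C_\tau$ explicitly only for $\tau=\mathrm{id}$.

Finally, the symmetric rank bound is optimal. So is condition (1) among conditions independent of the dimension, even if the requirement $B\ge A$ is dropped.

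**Theorem 4.**

*(a) For every $k\ge1$, the bound $k+2$ in Theorem 1(a) cannot be lowered.*

*(b) Suppose that $d\in V_\tau\subseteq\mathbb C^m$ violates (1). Then, for some $n\ge m$ and some extension of $\tau$, there are $A$ and $\lambda$ such that $\tilde d=(d,0,\dots,0)$ satisfies all other hypotheses of Theorem 1, but $\lambda+\tilde d$ is not realizable.*

*(c) Suppose that $d\in\mathbb R^m$ violates (1). Then there is a symmetric $A\ge0$ of some order $n\ge m$, with spectrum $\lambda$ and $\lambda_1=\rho(A)$, such that no symmetric nonnegative matrix has spectrum $\lambda+(d,0,\dots,0)$.*

**Methods.** Parts (a) and (b) of Theorem 1 come from explicit low-rank formulas with one vector parameter, which is chosen by Brouwer's fixed point theorem. The matrix square root in Section 3 is in the spirit of Laffey and Šmigoc [8]. Perturbing a matrix on an invariant subspace, as in Section 4, is the technique of Brauer and Rado used in [3, 9]. The proof of Theorem 3 adapts Šmigoc's scheme of duality followed by continuation [11], whose duality step goes back to Laffey [6].

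## 2. Tools

We use standard Perron–Frobenius theory, including the fact that a positive eigenvector of a nonnegative matrix belongs to its spectral radius. We also use two classical results.

**Brauer's theorem** [1]. If $Ax=\alpha x$ with $x\ne0$, then the spectrum of $A+xy^\top$ is that of $A$ with one copy of $\alpha$ replaced by $\alpha+y^\top x$. The transposed statement holds for left eigenvectors.

**Johnson's lemma** [5]. Every realizable list is the spectrum of a nonnegative matrix with constant row sums.

Put $\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. The next lemma moves a conjugate pair at a cost that does not depend on how far the matrix is from normal.

**Lemma 5.** *Let $T$ be a real $2\times2$ matrix with spectrum $(z,\bar z)$, and let $z'\in\mathbb C$. There is a real matrix $N=\alpha I+\beta\Omega$ with $\alpha^2+\beta^2\le|z'-z|^2$ such that $T+N$ has spectrum $(z',\bar z')$. For fixed $z\notin\mathbb R$ and fixed $z'$, the matrix $N$ can be chosen to depend continuously on $T$.*

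*Proof.* Write $z=a+\mathrm ib$, $z'=a'+\mathrm ib'$ and
$$
T=aI+\kappa\Omega+\begin{pmatrix}p&q\\q&-p\end{pmatrix},\qquad\sigma^2=p^2+q^2.
$$
The characteristic polynomial of $T$ is $(x-a)^2+\kappa^2-\sigma^2$, so $|\kappa|=\sqrt{\sigma^2+b^2}$. Let $\kappa'=\pm\sqrt{\sigma^2+b'^2}$, with the sign of $\kappa$ (either sign if $\kappa=0$). Then $|\kappa'-\kappa|\le|b'-b|$, and $N=(a'-a)I+(\kappa'-\kappa)\Omega$ has the required properties. If $b\ne0$, then $\kappa\ne0$, so its sign is locally constant in $T$. ∎

## 3. Symmetric matrices: proof of Theorem 1(a)

Here $\lambda$ and $d$ are real. We may assume that $A>0$ and that $A$ has distinct eigenvalues. Indeed, every symmetric $A\ge0$ is a limit of such symmetric matrices $A_j$, whose spectra can be ordered to converge to $\lambda$ with the Perron root first. The corresponding $B_j$ are symmetric with bounded spectra, so they are bounded. Any limit point has the required properties, since the rank cannot increase in a limit.

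Put $\rho=\lambda_1$ and $\mu=\rho+d_1$, and fix $R>\mu$. For $y$ in the simplex
$$
\Sigma=\{y\in\mathbb R^n:\ y\ge0,\ \mathbf 1^\top y=R\}
$$
define
$$
g=(\sqrt{y_1},\dots,\sqrt{y_n})^\top,\qquad C=A+gg^\top.
$$

**Step 1: $C$ has no eigenvalue in $[\rho,\mu]$.** The largest eigenvalue of $C$ is at least $g^\top Cg/g^\top g\ge R>\mu$. By the Courant–Fischer theorem, the second largest is at most
$$
\max\{x^\top Ax:\ \|x\|=1,\ x\perp g\}.
$$
This maximum is less than $\rho$, because $\rho$ is simple and its positive eigenvector is not orthogonal to $g$.

**Step 2: raising the Perron root.** The function $\phi(x)=\sqrt{(x-\mu)/(x-\rho)}$ is real and continuous on $\mathbb R\setminus[\rho,\mu]$. By Step 1,
$$
h=\phi(C)g,\qquad A'=C-hh^\top
$$
are well defined and continuous in $y$. We claim that $A'$ has spectrum $(\mu,\lambda_2,\dots,\lambda_n)$.

For $z$ outside the spectrum of $C$,
$$
\frac{\det(zI-A)}{\det(zI-C)}=1+g^\top(zI-C)^{-1}g,\qquad
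\frac{\det(zI-A')}{\det(zI-C)}=1+h^\top(zI-C)^{-1}h. \tag{4}
$$
Taking $z=\rho$ in the first identity gives $g^\top(C-\rho I)^{-1}g=1$. Now substitute $C$ for $x$ in
$$
\frac{\phi(x)^2}{z-x}=\frac{z-\mu}{z-\rho}\cdot\frac1{z-x}+\frac{\rho-\mu}{z-\rho}\cdot\frac1{x-\rho}\qquad(z\ne\rho),
$$
and multiply by $g^\top$ on the left and $g$ on the right. This gives
$$
1+h^\top(zI-C)^{-1}h=\frac{z-\mu}{z-\rho}\bigl(1+g^\top(zI-C)^{-1}g\bigr).
$$
With (4), this proves the claim. Comparing the traces of $A$ and $A'$ gives
$$
\|h\|^2=R-d_1. \tag{5}
$$

**Step 3: the fixed point.** For $i\ge2$, let $x_i$ be a unit eigenvector of $A'$ for $\lambda_i$, with entries $x_{ip}$. The eigenvalues of $A'$ are distinct, so the projections $x_ix_i^\top$ are continuous in $y$. Put $\delta=\frac1n\bigl(d_1-\sum_{i\ge2}|d_i|\bigr)\ge0$ and
$$
\Psi(y)_p=h_p^2+\sum_{i\ge2}|d_i|\,x_{ip}^2+\delta\qquad(p=1,\dots,n).
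$$
By (5), $\Psi$ is a continuous map from $\Sigma$ to $\Sigma$. By Brouwer's theorem it has a fixed point $y$. For this $y$, set
$$
B=A'+\sum_{i\ge2}d_ix_ix_i^\top.
$$
Then $B$ is symmetric with spectrum $\lambda+d$, and
$$
B-A=gg^\top-hh^\top+\sum_{i\ge2}d_ix_ix_i^\top
$$
has rank at most $k+2$. Finally, by the Cauchy–Schwarz inequality,
$$
\Bigl|-h_ph_q+\sum_{i\ge2}d_ix_{ip}x_{iq}\Bigr|\le\sqrt{\Psi(y)_p\,\Psi(y)_q}=g_pg_q
$$
for all $p,q$. Hence $B\ge A$. ∎

## 4. Matrices with a positive eigenvector: proof of Theorem 1(b)

Put $\rho=\lambda_1$ and $t=d_1$. Transposition and positive diagonal similarity preserve spectra, ranks and the entrywise order. We may therefore assume that $A\mathbf 1=\rho\mathbf 1$. If $k=0$, take $B=A+(t/n)J$. So let $k\ge1$, and assume until Step 5 that $A>0$.

**Step 1: an invariant flag.** Group the $k$ eigenvalues to be moved into single real eigenvalues and non-real pairs $(\lambda_i,\lambda_{\tau(i)})$. The map induced by $A$ on $\mathbb R^n/\mathbb R\mathbf 1$ has eigenvalues $\lambda_2,\dots,\lambda_n$. Passing to successive quotients gives $A$-invariant subspaces
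$$
\mathbb R\mathbf 1=W_0\subset W_1\subset\dots\subset W_m=W,\qquad\dim W=k+1,
$$
such that the eigenvalues of $A$ on $W_j/W_{j-1}$ form the $j$-th group. Fix a basis of $W$ that starts with $\mathbf 1$ and is adapted to this flag.

Let $\pi>0$ satisfy $\mathbf 1^\top\pi=1$, and put $D=\operatorname{diag}(\pi)$. Apply the Gram–Schmidt process to the fixed basis, using the inner product $x^\top Dy$. The result consists of $\mathbf 1$ and the columns of an $n\times k$ matrix $F$, with
$$
F^\top DF=I,\qquad\pi^\top F=0,\qquad AF=FT+\mathbf 1c^\top \tag{6}
$$
for some vector $c$. Here $T=F^\top DAF$ is block upper triangular, and the eigenvalues of its $j$-th diagonal block form the $j$-th group. Both $F$ and $T$ are continuous in $\pi$.

**Step 2: a nonnegative perturbation for each $\pi$.** Define a block diagonal matrix $N$, with the same block sizes as $T$, as follows. For a real eigenvalue $\lambda_i$, the block is $(d_i)$. For a non-real pair, it is the matrix given by Lemma 5 for the corresponding block of $T$, with $z=\lambda_i$ and $z'=\lambda_i+d_i$. Then $N$ is continuous in $\pi$, and the eigenvalues of $T+N$ are the $k$ moved values $\lambda_i+d_i$.

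Each block of $N$ is $r$ times an orthogonal matrix, where $0\le r\le|d_i|$. Let $G$ be the diagonal matrix obtained by replacing each such block by $rI$. Then $G$ is continuous in $\pi$, and by (1) and the Cauchy–Schwarz inequality,
$$
\operatorname{tr}G\le t,\qquad|x^\top Ny|\le\tfrac12\bigl(x^\top Gx+y^\top Gy\bigr)\quad(x,y\in\mathbb R^k). \tag{7}
$$
Let $f_p^\top$ be the $p$-th row of $F$, and define $w\ge0$ by
$$
w_p=\tfrac12\bigl(f_p^\top Gf_p+t-\operatorname{tr}G\bigr).
$$
Since $\sum_p\pi_pf_pf_p^\top=I$, we have $\pi^\top w=t/2$. Put
$$
X=X(\pi)=FNF^\top D+\mathbf 1w^\top D+w\pi^\top.
$$
This matrix has rank at most $k+2$, and its entries are $X_{pq}=(f_p^\top Nf_q+w_p+w_q)\pi_q$. By (7) and (6), respectively,
$$
0\le X_{pq}\le2(w_p+w_q),\qquad(\pi^\top X)_q=(w_q+t/2)\,\pi_q. \tag{8}
$$
In particular, $\pi^\top X\mathbf 1=t$.

**Step 3: the fixed point.** Define
$$
\Phi(\pi)^\top=\frac{\pi^\top(A+X(\pi))}{\rho+t}.
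$$
The entries of $\Phi(\pi)$ sum to $1$, and each is at least $\varepsilon=\min_{p,q}a_{pq}/(\rho+t)>0$. Thus $\Phi$ is a continuous self-map of the nonempty compact convex set $\{\pi:\ \pi\ge\varepsilon\mathbf 1,\ \mathbf 1^\top\pi=1\}$. Let $\pi$ be a fixed point, and put $B=A+X(\pi)$. Then $B\ge A$ and
$$
\pi^\top B=(\rho+t)\pi^\top. \tag{9}
$$

**Step 4: the spectrum of $B$.** Consider
$$
A'=B-w\pi^\top=A+FNF^\top D+\mathbf 1w^\top D.
$$
The range of $A'-A$ lies in $W$. So $W$ is $A'$-invariant, and $A'$ and $A$ induce the same map on $\mathbb R^n/W$. By (6),
$$
A'\mathbf 1=(\rho+t/2)\mathbf 1,\qquad A'F=F(T+N)+\mathbf 1(c^\top+w^\top DF).
$$
Hence $A'$ has spectrum $(\rho+t/2,\lambda_2+d_2,\dots,\lambda_n+d_n)$.

By (9) and $\pi^\top w=t/2$, we have $\pi^\top A'=(\rho+t/2)\pi^\top$. Brauer's theorem for this left eigenvector shows that $B=A'+w\pi^\top$ has spectrum $\lambda+d$.

**Step 5: removing positivity.** By (8) and (9), $w_q\pi_q\le(\pi^\top B)_q=(\rho+t)\pi_q$. So $w_q\le\rho+t$ for all $q$, and (8) gives
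$$
0\le X\le4(\rho+t)J. \tag{10}
$$
Now let $A\ge0$ with $A\mathbf 1=\rho\mathbf 1$. For $\eta>0$, the matrix $A+\eta J$ is positive, has constant row sums, and has spectrum $\lambda+n\eta e_1$. Apply Steps 1–4 to it. By (10), the resulting perturbations stay bounded as $\eta\to0$. If $X$ is a limit point, then $B=A+X$ has the required properties. ∎

## 5. Arbitrary matrices: end of the proof of Theorem 1

We may assume that $\tau$ fixes every $i$ for which $\lambda_i$ is real. Then $d$ is a sum of vectors of the forms
$$
ce_1\ \ (c\ge0),\qquad|c|e_1+ce_i\ \ (\lambda_i,c\in\mathbb R),\qquad2|z|e_1+ze_i+\bar ze_{\tau(i)}\ \ (\lambda_i\notin\mathbb R),
$$
in which each index $i\ge2$ occurs at most once. After each such move, the first entry is still the spectral radius. Since the relation $B\ge A$ is transitive, it suffices to treat one move. The first kind follows from Brauer's theorem with a nonnegative Perron vector. Consider a move of the second or third kind, and put $\rho=\rho(A)$.

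After a permutation similarity, $A$ is block upper triangular with diagonal blocks $A_1,\dots,A_r$, each irreducible or of order one. Increasing entries above these blocks does not change the spectrum, so we may assume that all those entries are positive. Call $A_l$ *basic* if $\rho(A_l)=\rho$. For $j\le l$, let $A[j,l]$ be the principal submatrix on the blocks $j,\dots,l$. It is a diagonal block in a coarser block triangular form of $A$, so it suffices to perform the move inside one such submatrix.

*Observation.* If $A_l$ is the only basic block among $A_j,\dots,A_l$, then $A[j,l]$ has a positive right eigenvector for $\rho$.

This is clear for $j=l$. For $j<l$, write $A[j,l]=\begin{pmatrix}P&Q\\0&A_l\end{pmatrix}$, where $Q>0$ and $\rho(P)<\rho$. If $u>0$ is a Perron vector of $A_l$, then $\bigl((\rho I-P)^{-1}Qu,\ u\bigr)$ is the required eigenvector. In the same way, if $A_j$ is the only basic block among $A_j,\dots,A_l$, then $A[j,l]$ has a positive left eigenvector.

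**Case 1: $\lambda_i\ne\rho$.** Choose a block $A_j$ with eigenvalue $\lambda_i$, and hence also $\bar\lambda_i$. Choose a basic block $A_l$ with $|l-j|$ minimal. By the observation, $A[\min(j,l),\max(j,l)]$ has a positive right or left eigenvector. Theorem 1(b) performs the move in this submatrix.

**Case 2: $\lambda_i=\rho$.** The move is $(\rho,\rho)\mapsto(\rho+|c|,\rho+c)$. Since $\rho$ is simple in each basic block, there are basic blocks $A_j$ and $A_l$, with $j<l$ and no basic block between them. If $c\ge0$, raise the Perron root of each by $c$, using Brauer's theorem.

Suppose that $c<0$, and write
$$
M=A[j,l]=\begin{pmatrix}A_j&Q\\0&P\end{pmatrix}.
$$
By the observation, $Py=\rho y$ for some $y>0$. Let $u,v>0$ be right and left Perron vectors of $A_j$ with $v^\top u=1$, and scale $y$ so that $v^\top Qy=1$. The range of $\rho I-A_j$ is $v^\perp$, so there is $x$ with $(\rho I-A_j)x=Qy-u$. Adding a multiple of $u$ to $x$, we may assume that $x\ge0$ and $x_p=0$ for some $p$.

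The nonnegative vectors $\hat u=(u,0)$ and $\hat x=(x,y)$ satisfy $M\hat u=\rho\hat u$ and $M\hat x=\rho\hat x+\hat u$. Put
$$
M'=M+\frac{c^2}{u_p}\,\hat xe_p^\top\ \ge M.
$$
Then $M'\hat u=\rho\hat u+c^2\hat x$ and $M'\hat x=\rho\hat x+\hat u$. So $M'$ has eigenvalues $\rho\pm|c|$ on the span of $\hat u$ and $\hat x$, and it agrees with $M$ on the quotient by this span. This performs the move and completes the proof of Theorem 1. ∎

**Proof of Corollary 2.** The first statement is Theorem 1 with $d=(2|z|,z,\bar z,0,\dots,0)$. For optimality, take $\lambda=(1,\mathrm i,-\mathrm i,-1,0,\dots,0)$, which is realized by a cyclic permutation matrix of order four padded with zeros. The cubes of the entries of (2) sum to
$$
(1+\gamma t)^3+2(t^3-3t)-1=3(\gamma-2)t+O(t^2).
$$
If $\gamma<2$, this is negative for small $t>0$, so (2) is not realizable. ∎

## 6. The exact cone: proof of Theorem 3

Johnson's lemma has two consequences. First, $\mathcal R_\tau$ is closed, because a nonnegative matrix with row sums $\nu_1$ has entries at most $\nu_1$. Second, if $\nu\in\mathcal R_\tau$ and $\varepsilon>0$, then $\nu+\varepsilon e_1$ is the spectrum of a positive matrix, obtained by adding $(\varepsilon/n)J$.

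**Lemma 6.** *Let $B_j\ge A_j\ge0$, where $A_j\to A$ and $A$ is irreducible. If the spectra of the $B_j$ converge to a list $\sigma$, then some $B\ge A$ has spectrum $\sigma$.*

*Proof.* Given $p,q$, choose $\ell$ with $(A^\ell)_{qp}>0$. Then
$$
(B_j)_{pq}\,(A_j^\ell)_{qp}\le\operatorname{tr}B_j^{\ell+1},
$$
and the right side is bounded. So the sequence $(B_j)$ is bounded, and any limit point will do. ∎

**Lemma 7.** *Let $A$ be real with spectrum $\lambda\in V_\tau$, and let $\lambda^{(j)}\to\lambda$ in $V_\tau$. Then there are real matrices $A_j\to A$ with spectra $\lambda^{(j)}$.*

*Proof.* The matrix $A$ is similar over $\mathbb R$ to a block triangular matrix with one diagonal block for each orbit of $\tau$, carrying the corresponding eigenvalues. Change the blocks of order one directly, and those of order two by Lemma 5. ∎

### Necessity in (a)

Suppose that $d$ has the stated property. Let $\nu\in\mathcal R_\tau$, and let $Y>0$ have spectrum $\nu'=\nu+\varepsilon e_1$. For every $s>0$, some $B\ge sY$ has spectrum $s\nu'+d$. Hence
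$$
0\le\operatorname{tr}(B^2)-s^2\operatorname{tr}(Y^2)=2s\langle d,\nu'\rangle+\langle d,d\rangle. \tag{11}
$$
Letting $s\to\infty$ and then $\varepsilon\to0$ gives $\langle d,\nu\rangle\ge0$.

### Sufficiency in (a)

Every $d\in\mathcal C_\tau$ satisfies
$$
d_1\ge|d_i|\qquad(i\ge2). \tag{12}
$$
If $\tau(i)=i$, this follows from $e_1\pm e_i\in\mathcal R_\tau$. Otherwise, $e_1+\omega e_i+\bar\omega e_{\tau(i)}\in\mathcal R_\tau$ whenever $\omega^3=1$, and one of these three values of $\omega$ has $2\operatorname{Re}(\omega d_i)\le-|d_i|$.

Let $d\in\mathcal C_\tau$, and let $A\ge0$ be irreducible with spectrum $\lambda\in\mathcal R_\tau$. Let $u>0$ be its Perron vector with $\mathbf 1^\top u=1$. By Lemma 6, it suffices to treat arbitrarily small perturbations of $A$ and $d$ of the following kind.

- Replace $A$ by the positive matrix $A+\varepsilon u\mathbf 1^\top$, which has spectrum $\lambda+\varepsilon e_1$.
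- Replace $d$ by $d+\eta$, where $\eta\in V_\tau$ satisfies (1) strictly and $d+\eta$ has distinct entries. Such $\eta$ exist because each equation $z_i=z_j$, $i\ne j$, defines a proper subspace of $V_\tau$.

In view of (3), we may thus assume that $A>0$, that $d$ has distinct entries, and that
$$
\langle d,\nu\rangle>0\qquad\text{for all }\nu\in\mathcal R_\tau\setminus\{0\}. \tag{13}
$$
Put $\lambda(t)=\lambda+td$ for $t\ge0$. By (12), $\lambda_1(t)\ge|\lambda_i(t)|$ for all $i$. Call $t$ *regular* if the entries of $\lambda(t)$ are distinct. All but finitely many $t$ are regular.

**Local step.** *If $t$ is regular and $B>0$ has spectrum $\lambda(t)$, then for all small $s>0$ some $B'\ge B$ has spectrum $\lambda(t+s)$.*

Let $E_i$ be the complex spectral projection of $B$ for $\lambda_i(t)$, so that $E_{\tau(i)}=\bar E_i$. Define a linear map from the real $n\times n$ matrices to $V_\tau$ by
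$$
L(X)=\bigl(\operatorname{tr}(E_iX)\bigr)_{i=1}^n.
$$
It is surjective, since $L(\sum_iz_iE_i)=z$ for $z\in V_\tau$. Hence $U=\{L(X):X>0\}$ is an open convex cone.

Suppose that $d\notin U$. By separation, there is a nonzero $\nu\in V_\tau$ with
$$
\langle\nu,d\rangle\le0\le\langle\nu,L(X)\rangle\qquad\text{for all }X>0.
$$
The real matrix $Y=\sum_i\nu_iE_i$ then satisfies $\operatorname{tr}(YX)\ge0$ for all $X>0$, so $Y\ge0$. It has spectrum $\nu$, and the positive Perron vector of $B$ is an eigenvector of $Y$ for $\nu_1$. So $\nu\in\mathcal R_\tau$, contradicting (13).

Therefore $L(X)=d$ for some $X>0$. By perturbation theory for simple eigenvalues, $B+sX$ has spectrum $\lambda(t)+sd+r(s)$, with $r(s)\in V_\tau$ and $r(s)=O(s^2)$. Its spectral projections $E_i(s)$ stay bounded as $s\to0$. The real matrix
$$
B'=B+sX-\sum_ir_i(s)E_i(s)=B+sX+O(s^2)
$$
has spectrum $\lambda(t+s)$, and $B'\ge B$ for small $s>0$.

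**Global step.** *If $0\le a<b$, all points of $(a,b)$ are regular, and $A_0>0$ has spectrum $\lambda(a)$, then some $B\ge A_0$ has spectrum $\lambda(b)$.*

Suppose first that $a$ is regular. The set of $t\in[a,b]$ for which some $B\ge A_0$ has spectrum $\lambda(t)$ contains $a$, and it is closed by Lemma 6. By the local step, its maximum is $b$.

If $a$ is not regular, Lemma 7 gives positive matrices $A_j\to A_0$ with spectra $\lambda(a_j)$, where $a_j\downarrow a$. Apply the first case to each $A_j$, and then apply Lemma 6.

Cutting $[0,1]$ at its non-regular points and applying the global step to each piece in turn, we obtain $B\ge A$ with spectrum $\lambda+d$. This proves (a).

### Proof of (b)

Let $\lambda\in\mathcal R_\tau$ and $d\in\mathcal C_\tau$. For $\varepsilon>0$, the list $\lambda+\varepsilon e_1$ is the spectrum of a positive matrix. By (a) and (12), $\lambda+d+\varepsilon e_1\in\mathcal R_\tau$. Since $\mathcal R_\tau$ is closed, $\lambda+d\in\mathcal R_\tau$.

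### Proof of (c)

Let $\mathcal S\subseteq\mathcal R_{\mathrm{id}}$ consist of the lists realized by symmetric nonnegative matrices. Both sets lie in the polyhedral cone
$$
\mathcal P=\{\nu\in\mathbb R^n:\ |\nu_i|\le\nu_1\ (i\ge2),\ \ \mathbf 1^\top\nu\ge0\}.
$$
At a vertex of the polytope $\mathcal P\cap\{\nu_1=1\}$, at least $n-2$ of the entries $\nu_2,\dots,\nu_n$ equal $\pm1$. If the remaining entry does not, then $\mathbf 1^\top\nu=0$, so that entry is an integer and equals $0$.

Thus each vertex has entries in $\{0,\pm1\}$, with at least as many entries $1$ as $-1$. It is realized by a direct sum of blocks $(0)$, $(1)$ and $\begin{pmatrix}0&1\\1&0\end{pmatrix}$, so it lies in $\mathcal S$.

Consequently $\mathcal S$, $\mathcal R_{\mathrm{id}}$ and $\mathcal P$ have the same dual cone. By Farkas' lemma, it is generated by $\mathbf 1$ and the vectors $e_1\pm e_i$, $i\ge2$. The latter vectors generate the cone (1), which proves the formula for $\mathcal C_{\mathrm{id}}$.

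If $d=d'+c\mathbf 1$ as in that formula, apply Theorem 1(a) to $d'$ and add $cI$. Conversely, suppose that $d$ has the stated property for all symmetric $A\ge0$. Then (11), applied to a symmetric realization $Y$ of any $\nu'\in\mathcal S$, gives $\langle d,\nu'\rangle\ge0$. Hence $d\in\mathcal C_{\mathrm{id}}$. ∎

## 7. Optimality: proof of Theorem 4

**(a)** Let $n=k+2\ge3$, and put
$$
z=\frac{(n-1,-1,\dots,-1)^\top}{\sqrt{n(n-1)}},\qquad A=J-zz^\top,\qquad d=(k,-1,\dots,-1,0).
$$
Then $A>0$ has spectrum $\lambda=(n,0,\dots,0,-1)$, and $\lambda+d=(2n-2,-1,\dots,-1)$.

Any symmetric $B\ge A$ with this spectrum has the form $bb^\top-I$ with $b>0$. Since $\operatorname{tr}B=\operatorname{tr}A$, the diagonals of $A$ and $B$ agree, so $b_p=\sqrt{2-z_p^2}$. Therefore $z^\top b=z_1(b_1-b_2)\ne0$.

Suppose that $(B-A)x=0$, that is, $(b^\top x)b=(I+A)x$. The kernel of $I+A$ is $\mathbb Rz$. Multiplying by $z^\top$ gives $b^\top x=0$. Hence $x\in\mathbb Rz$, and then $x=0$ because $b^\top z\ne0$. So $B-A$ has rank $k+2$.

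**(b)** Let $r\ge4$ be even, and let $Y$ be the direct sum of $m$ cyclic permutation matrices of order $r$. Its spectrum $\nu$ consists of $m$ copies of each $r$-th root of unity, and $\sum_i\nu_i^2=0$. Label the eigenvalues so that $\nu_1=1$ and, for $2\le i\le m$:

- if $\tau(i)=i$, then $\nu_i=\pm1$ and $\nu_id_i=-|d_i|$;
- if $\tau(i)\ne i$, then $\nu_i=\bar\nu_{\tau(i)}$ is non-real and $\nu_id_i=-|d_i|+O(1/r)$.

Extend $\tau$ by pairing the remaining non-real eigenvalues with their conjugates. Since $d$ violates (1), we have $\langle\nu,\tilde d\rangle<0$ for large $r$.

Take $A=sY$ and $\lambda=s\nu$. The squares of the entries of $\lambda+\tilde d$ sum to $2s\langle\nu,\tilde d\rangle+\langle\tilde d,\tilde d\rangle$, which is negative for large $s$. So this list is not realizable.

**(c)** Let $n\ge5$ be odd, and let $\nu$ be the spectrum of the adjacency matrix of the undirected $n$-cycle. Its entries are the numbers $2\cos(2\pi j/n)$.

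We first show that every symmetric $M\ge0$ with spectrum $\nu$ is the adjacency matrix of an $n$-cycle. The spectrum determines that $\operatorname{tr}M^\ell=0$ for odd $\ell<n$, and that $\operatorname{tr}M^n=\operatorname{tr}M^2=2n$. So a shortest odd closed walk in the graph of $M$ has length $n$. It is a cycle through all vertices, and it has no chord, since a chord would create a shorter odd cycle. Thus $M$ is a weighted $n$-cycle, whose weights $a_j$ satisfy $\prod_ja_j=1$ and $\sum_ja_j^2=n$. By the equality case of the arithmetic–geometric mean inequality, all $a_j$ equal $1$.

As $n$ grows, the entries of $\nu$ become dense in $[-2,2]$. Put $\nu_1=2$. For $2\le i\le m$, choose $\nu_i$ close to $0$ if $d_i>0$, and close to $-2$ otherwise. Then $\sum_{i\le m}d_i(\nu_i^2-2)$ is close to $2\bigl(d_1-\sum_{i\ge2}|d_i|\bigr)$. So for large $n$ we can arrange that
$$
\sum_{i=1}^md_i(\nu_i^2-2)<0. \tag{14}
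$$

Put $\tilde d=(d,0,\dots,0)$. Suppose that for every $t>0$ some symmetric $B_t=(b_{pq})\ge0$ has spectrum $\nu+t\tilde d$. Along a sequence $t\downarrow0$, these matrices converge to the adjacency matrix of an $n$-cycle. Hence $\sum_{q\ne p}b_{pq}^2\to2$ for each $p$, and along this sequence
$$
\operatorname{tr}B_t^3\ \ge\ 3\sum_pb_{pp}\sum_{q\ne p}b_{pq}^2\ \ge\ (6-o(1))\operatorname{tr}B_t.
$$
But $\operatorname{tr}B_t=t\sum_id_i$ and $\operatorname{tr}B_t^3=3t\sum_id_i\nu_i^2+O(t^2)$. Dividing by $3t$ and letting $t\to0$ contradicts (14).

So for some $t>0$, no symmetric nonnegative matrix has spectrum $\nu+t\tilde d$. The list $\lambda=\nu/t$ has the required property. ∎
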